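\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sep}{\mathcal{S}}

\begin{document}

\title[A quintic van der Pol system]
{An elementary proof of the bifurcation diagram\\ of a quintic van der Pol system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsection*{Abstract}
Garc\'{\i}a-Salda\~na, Gasull and Giacomini determined the bifurcation diagram of
$\dot x=y$, $\dot y=-x+(b^2-x^2)(y+y^3)$ in the Poincar\'e disc, and located its two
positive bifurcation values in $(0.79,0.817)$. Their proof depends on very large
symbolic computations. We prove their whole theorem with calculations that can be
checked by hand. Uniqueness and hyperbolicity of the limit cycle follow from two
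logarithmic derivatives and a reflection. The separatrices are studied through one
Abel equation, and a line and a parabola serve as barriers. They place both
bifurcation values in the slightly smaller interval $[\sqrt{5/8},\sqrt{2/3}\,]$.

\subsection*{Keywords} Limit cycle, bifurcation diagram, Poincar\'e disc, Abel
equation, curve without contact.

\subsection*{2020 Mathematics Subject Classification} 34C07, 34C23, 34C37.

\section{Introduction and main results}

This paper deals with the quintic family
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\dot x=y,\\
\dot y=-x+(a-x^2)(y+y^3),\qquad a\in\R.
\end{array}\right.
\end{equation}
Whenever $a\ge0$ we put $b=\sqrt a$. Along the solutions,
\begin{equation}\label{energy}
\frac{d}{dt}(x^2+y^2)=2(a-x^2)y^2(1+y^2),
\end{equation}
so periodic orbits require $a>0$.

Wang, Jiang and Yan \cite{WJY} found that the limit cycle born at $a=0$ disappears
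at a value $b^*<1.34$. Han and Qian \cite{HQ} noticed a gap in their uniqueness
argument and gave another one. (For these two papers we rely on the account in
\cite{GGG}.) Garc\'{\i}a-Salda\~na, Gasull and Giacomini \cite{GGG} then discovered a
further bifurcation value $\hat b$, completed the list of phase portraits and proved
that $0.79<\hat b<b^*<0.817$. Theirs is the only proof of the complete result that we
know. It obtains uniqueness from a rational Dulac function, whose verification
requires locating the real roots of a discriminant of degree $21852$. The bounds use
Sturm sequences, Pad\'e approximants and an expansion of order $16$ of the
separatrices. Our aim is to prove the same theorem without any of these computations.

Let $O$ be the origin, and let $N$ and $W$ be the points at infinity of the positive
$y$-axis and of the negative $x$-axis. A prime on a point or an orbit denotes its
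image under the symmetry $(x,y)\mapsto(-x,-y)$ of \eqref{sys}. The separatrices
$\Sep_1,\Sep_2,\Sep_3$ are defined in Section~\ref{infinity}. They and the phase
portraits are labelled as in \cite{GGG}.

\begin{theorem}\label{main}
There are numbers $0<\hat b<b^*$ with the following properties.
\begin{enumerate}[(a)]
\item For $0<b<b^*$ system \eqref{sys} has exactly one periodic orbit $\Gamma$,
which is a stable hyperbolic limit cycle. For all other parameters it has none.
\item The family bifurcates exactly at $b=0$, $\hat b$ and $b^*$. It has six
topologically different phase portraits in the Poincar\'e disc, described in
Table~\ref{table}.
\item $0.79<\sqrt{5/8}\le\hat b<b^*\le\sqrt{2/3}<0.817$.
\end{enumerate}
\end{theorem}

\begin{table}[h]
\footnotesize
\setlength{\tabcolsep}{4pt}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{cccccl}
\hline
 & & $\Sep_1$ & $\Sep_2$ & $\Sep_3$ & canonical regions, up to symmetry\\
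\hline
(o) & $a\le0$ & $WO$ & -- & -- & $NO$\\
(i) & $0<b<\hat b$ & $W\Gamma$ & $NN$ & $N\Gamma$ &
  $O\Gamma$, $NN$, $N\Gamma$, $N\Gamma$\\
(ii) & $b=\hat b$ & $WN$ & $=\Sep_1$ & $N\Gamma$ & $O\Gamma$, $NN$, $N\Gamma$\\
(iii) & $\hat b<b<b^*$ & $WN$ & $N'N$ & $N\Gamma$ &
  $O\Gamma$, $NN$, $N\Gamma$, $NN'$\\
(iv) & $b=b^*$ & $WN$ & $=\Sep_3'$ & $NN'$ & $O\Pi$, $NN$, $NN'$\\
(v) & $b>b^*$ & $WN$ & $ON$ & $NN'$ & $ON$, $NN$, $NN'$\\
\hline
\end{tabular}
\medskip
\caption{The six phase portraits. An entry $AB$ stands for orbits with
$\alpha$-limit $A$ and $\omega$-limit $B$, and $\Pi$ is the polycycle formed by
$\Sep_3$ and $\Sep_3'$.}\label{table}
\end{table}

The proof rests on three observations.
\begin{itemize}
\item For $u=1/y$ the orbits solve a polynomial Abel equation. This gives the
structure at infinity without a sequence of blow-ups or series expansions, see
Section~\ref{infinity}.
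\item The integral of the divergence along a periodic orbit splits into two terms,
each of which is negative for every $a>0$, see Section~\ref{unique}.
\item After a reflection and a shear, the equation of $\Sep_2$ has the same cubic
term as that of $\Sep_3$. The two separatrices can then be compared directly, and we
need not estimate where either meets the $x$-axis, see Section~\ref{bounds}.
\end{itemize}

Several ingredients are borrowed. For the first term of the divergence we use the
function $x^2+y^2-a$, as in Cherkas' proof for the van der Pol equation, see
\cite{GG}. Chen, Xiao and Zhang \cite{CXZ}, building on a method of Sansone, have
recently used the same device for dampings $f(x)y^m$. Our damping $y+y^3$ leaves a
second term. We treat it by folding one half of the orbit onto the other, an idea
familiar from Filippov's transformation of Li\'enard systems \cite{Zh}. That $\Sep_2$
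and $\Sep_3$ form one regular solution in suitable coordinates is observed in
\cite{GGG}, and our shear is suggested by the hyperbola $xy+1=0$ used there. The
monotonicity in $a$ is that of rotated vector fields \cite{Du}. Zhuang and Liu
\cite{ZL} compare separatrices at infinity in a related cubic family.

Besides textbook facts on planar flows \cite{DLA}, we only quote the Markus--Neumann
theorem \cite{Ma,Ne}, in the following form (see \cite{EJ} on the correct notion of
separatrix). Consider polynomial vector fields with finitely many critical points in
the Poincar\'e disc. The separatrices are the critical points, the limit cycles, the
orbits at infinity and the boundary orbits of hyperbolic sectors. The canonical
regions are the components of their complement. Two such fields are topologically
equivalent if a homeomorphism of the disc matches their oriented separatrices,
together with one oriented orbit from each canonical region.

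\section{Structure at infinity}\label{infinity}

The only finite critical point is $O$. It is a repeller for $a>0$ and a focus for
$|a|<2$. The terms of degree five in \eqref{sys} are $(0,-x^2y^3)$. Hence the
critical points at infinity are $N,N',W,W'$, and the four regular orbits at infinity
run from $N,N'$ to $W,W'$.

We call a maximal piece of orbit in $\{y>0\}$ an \emph{arc}. It is a graph
$y=1/u(x)$, $\alpha<x<\beta$, travelled from left to right, where $u$ is a positive
solution of the Abel equation
\begin{equation}\label{abel}
\frac{du}{dx}=R(x,u):=xu^3+(x^2-a)(1+u^2).
\end{equation}
An arc and the orbit that contains it will have the same name.

\begin{theorem}\label{arcs}
For every $a\in\R$ the following holds.
\begin{enumerate}[(i)]
\item Each arc ends at $N$ or at a point $(\beta,0)$ with $\beta\ge0$. It begins at
$N$, at $W$, or at a point $(\alpha,0)$ with $\alpha\le0$.
\item Arcs approach $N$ along vertical asymptotes $x=c$. One arc begins with this
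asymptote if $c^2>a$ or $c=b$, one ends with it if $c^2<a$ or $c=b>0$, and there are
no others. For $a>0$, we denote by $\Sep_2$ the arc that ends with asymptote $x=b$,
and by $\Sep_3$ the arc that begins with it.
\item Exactly one arc, $\Sep_1$, begins at $W$.
\item In the disc, $W$ has two sectors, both hyperbolic, separated by $\Sep_1$. The
point $N$ has no hyperbolic sector if $a\le0$. If $a>0$ it has exactly one, bounded
by $\Sep_2$ and $\Sep_3$.
\end{enumerate}
\end{theorem}

We first look at arcs with $\alpha=-\infty$.

\begin{lemma}\label{west}
On an arc with $\alpha=-\infty$ we have $y\to0$ as $x\to-\infty$. If $y_1,y_2$ are
such arcs for parameters $a_1\le a_2$, then $y_1>y_2$ cannot hold for all $x$ near
$-\infty$.
\end{lemma}

\begin{proof}
With $s=-x$ the arcs satisfy
\[
\frac{dy}{ds}=-\frac sy+(s^2-a)(1+y^2).
\]
Let $s^2\ge2|a|+2$. If $sy\ge2$ at some point, then $dy/ds\ge y^2$ there. So
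$sy\ge2$ persists and $y$ blows up at a finite $s$. Therefore $y<2/s$. For large $s$
the right-hand side increases with $y$ and decreases with $a$. A positive difference
$y_1-y_2$ would thus increase with $s$, although it tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{arcs}]
For large $x$ we have $u'\ge u^3$, so $\beta$ is finite. At a finite endpoint $c$,
either $u\to\infty$ or $u\to0$. In the first case the arc tends to $(c,0)$, and the
sign of $c$ is dictated by $\dot y=-x$ on the $x$-axis. In the second case the arc
tends to $N$, and $u$ is the solution of \eqref{abel} with $u(c)=0$. This solution
has $u'(c)=c^2-a$. If $c^2=a$ it has $u''(c)=2c$, and if $c=a=0$ then $u\sim x^3/3$.
Its sign on each side of $c$ gives (ii), and Lemma~\ref{west} completes (i).

(iii) Uniqueness is the case $a_1=a_2$ of Lemma~\ref{west}. For existence, fix $c<0$
with $c^2>a$ and consider the arcs through the points $(c,y)$, $y>0$. Those with
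small $y$ begin on the $x$-axis, which they cross transversally. Those with large $y$
begin at $N$, at a simple zero of $u$. Both conditions are open in $y$, so some arc
satisfies neither.

(iv) Successive crossings of the $x$-axis lie on opposite sides of $O$. So a
semi-orbit that tends to a point at infinity eventually stays in an arc or in the
image of one. Near each critical point at infinity the disc splits into finitely many
sectors \cite{DLA}, and the hyperbolic ones are the gaps between consecutive
semi-orbits tending to the point. At $W$ these semi-orbits are $\Sep_1$ and two orbits
at infinity. At $N$ they are ordered by their asymptotes, with the orbits at infinity
at $c=\pm\infty$. By (ii), only $\Sep_2$ and $\Sep_3$ are consecutive.
\end{proof}

For $a>0$, the arcs $\Sep_2$ and $\Sep_3$ are the two halves of the solution of
\eqref{abel} with $u(b)=0$. Let $(r_3,0)$ be the end of $\Sep_3$. Let $(-r_2,0)$ be
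the beginning of $\Sep_2$ if it begins on the $x$-axis, and put $r_2=\infty$ if it
begins at $N$ or $W$.

\section{Proof of Theorem~\ref{main}}

We begin with the dependence of the separatrices on the parameter.

\begin{lemma}\label{mono}
Let $0<a_1<a_2$. Then $r_2(a_1)\ge r_2(a_2)$ and $r_3(a_1)<r_3(a_2)$. Moreover, if
$r_2(a_2)=\infty$, then $\Sep_2$ begins at $N$ for $a=a_1$.
\end{lemma}

\begin{proof}
Let $u_i$ describe $\Sep_2$ for $a=a_i=b_i^2$. We have $u_1(b_1)=0<u_2(b_1)$, and $R$
decreases strictly with $a$. Hence $u_1<u_2$ to the left of $b_1$, as long as both
arcs exist. Thus $u_1$ cannot blow up before $u_2$ does, which gives
$r_2(a_1)\ge r_2(a_2)$. Suppose that $r_2(a_2)=\infty$. If the first arc began at
$W$, then $u_2>u_1>0$ would force the second to begin there too, contrary to
Lemma~\ref{west}. So the first arc begins at $N$.

The arc $\Sep_3$ lies in $x>b$, where $\dot y<0$. It is therefore a graph $x=\xi(y)$
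with $\xi(0)=r_3$, $\xi(\infty)=b$ and
\[
\frac{d\xi}{dy}=\frac{-y}{\xi+(\xi^2-a)(y+y^3)}.
\]
The right-hand side is nonincreasing in $a$ for $a<\xi^2$. So
$r_3(a_2)\le r_3(a_1)$ would give $\xi_2\le\xi_1$ for all $y\ge0$, and then
$b_2\le b_1$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We use three facts, proved independently in Sections~\ref{unique} and~\ref{bounds}.
\begin{itemize}
\item[($\mathbf R_1$)] Every periodic orbit is hyperbolic and stable.
\item[($\mathbf R_2$)] For $a=5/8$ we have $r_2=\infty$.
\item[($\mathbf R_3$)] For $a=2/3$ we have $r_2\le r_3$.
\end{itemize}

\emph{The bifurcation values and statement (c).} Put
$\hat a=\sup\{a>0: r_2(a)=\infty\}$. By Lemma~\ref{mono}, ($\mathbf R_2$) and
($\mathbf R_3$), we have $5/8\le\hat a\le2/3$. Moreover $\Sep_2$ begins at $N$ for
$a<\hat a$ and on the $x$-axis for $a>\hat a$. Both behaviours are open in
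$a\in(0,2)$: the first corresponds to a simple zero of $u$, and the second to a
transversal crossing, because no arc begins at a focus. Hence $\Sep_2=\Sep_1$ for
$a=\hat a$. In particular $\hat a<2/3$.

By continuous dependence, $r_3$ is continuous, $r_2$ is continuous on $(\hat a,2)$,
and $r_2\to\infty$ as $a\downarrow\hat a$. The function $r_3-r_2$ increases strictly
on $(\hat a,\infty)$ and is nonnegative at $2/3$. So it has a unique zero $a^*$, and
$\hat a<a^*\le2/3$. This gives (c), with $\hat b=\sqrt{\hat a}$ and
$b^*=\sqrt{a^*}$.

\smallskip
\emph{Statement (a).} Let $a>0$ and consider the arc that begins at $(-r,0)$, $r>0$.
If $r\ge r_2$, it is $\Sep_2$ or lies above it, so it ends at $N$. If $r<r_2$, it
passes below $\Sep_2$ and $\Sep_3$ and ends at a point $(h(r),0)$. This defines a
smooth increasing map
\[
h:(0,r_2)\longrightarrow(0,r_3).
\]
By symmetry the Poincar\'e map is $h\circ h$. Since $h$ increases, periodic orbits
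correspond to fixed points of $h$, and $h'<1$ at each of them by ($\mathbf R_1$).
Also, $h(r)>r$ for small $r$ by \eqref{energy}. Thus $h(r)-r$ has at most one zero,
and is negative after it.

If $a<a^*$, then $r_3<r_2$ and $h(r_3)<r_3$, so the zero exists. Let $a>a^*$. If
$r_2=0$ there is nothing to prove. Otherwise $h(r)\to r_3>r_2$ as $r\uparrow r_2$, by
continuous dependence along the solution $\Sep_2\cup\Sep_3$ of \eqref{abel}. So there
is no zero. There is none for $a=a^*$ either, because a hyperbolic cycle would persist
for some $a>a^*$.

\smallskip
\emph{Statement (b).} Let $a>0$. Since arcs do not cross, the facts above give four
rules.
\begin{enumerate}[(1)]
\item An arc that begins at $(-r,0)$ with $r\ge r_2$, $r>0$, ends at $N$. An arc that
ends at $(r,0)$ with $r\ge r_3$ begins at $N$.
\item An orbit that meets the $x$-axis at $0<|x|<r_2$ follows the iterates of $h$. It
tends to $\Gamma$ if $a<a^*$, and to $\Pi$ if $a=a^*$. If $a>a^*$, the iterates reach
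$[r_2,\infty)$ in finitely many steps, and it tends to $N$ or $N'$.
\item An arc that begins at $W$, or at $N$ with $c<-b$, ends at $N$ unless it lies
below $\Sep_2$. This exception occurs exactly when $a<\hat a$, for $\Sep_1$ and the
arcs between $\Sep_1$ and $\Sep_2$. These arcs reach the $x$-axis and tend to
$\Gamma$.
\item A regular orbit other than $\Gamma$ that does not come from $N,N',W$ or $W'$
comes from $O$. If it has finitely many past crossings of the $x$-axis, this is
Theorem~\ref{arcs}(i). Otherwise they give a monotone sequence of $h$-preimages in
$(0,r_3)$, and the sign of $h(r)-r$ forces its limit to be $0$.
\end{enumerate}
These rules determine the limit sets and the relative position of all orbits from the
position of $a$ with respect to $\hat a$ and $a^*$. They give rows (i)--(v) of
Table~\ref{table}.

Let $a\le0$. By \eqref{energy}, $O$ attracts every orbit, and successive crossings of
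the $x$-axis move away from $O$ in backward time. Arcs that begin on the $x$-axis end
in a bounded set, because they pass below the arc that leaves $N$ with $c=1$. So
infinitely many past crossings would accumulate on a periodic orbit, and there is
none. Hence all regular orbits other than $\Sep_1,\Sep_1'$ come from $N$ or $N'$. This
is row (o).

By Theorem~\ref{arcs}(iv) and the Markus--Neumann theorem, each row is a single
topological class. The six classes are different. Only (i)--(iii) have a limit cycle.
Among them, only (i) has $\Sep_1$ tending to it, and only (iii) has orbits joining $N$
and $N'$. Among the other three, only (o) has no homoclinic orbit, and only (iv) has
no orbit joining $O$ to a critical point at infinity.
\end{proof}

\section{Uniqueness and hyperbolicity of the limit cycle}\label{unique}

The divergence of \eqref{sys} is $f(x)(1+3y^2)$, where $f(x)=a-x^2$. So
($\mathbf R_1$), from which we deduced uniqueness, follows from the next result.

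\begin{proposition}
Along every periodic orbit $\Gamma$ of \eqref{sys},
\[
\oint_\Gamma f\,y^2\,dt<0\qquad\text{and}\qquad\oint_\Gamma f\,(1+y^2)\,dt<0.
\]
\end{proposition}

\begin{proof}
The orbits $\Gamma$ and $\Gamma'$ surround $O$ and enclose the same area, so they
coincide. The upper half of $\Gamma$ is thus a graph $y(x)$, $-r\le x\le r$. Put
$p(x)=y(x)$ and $q(x)=y(-x)$ for $0\le x\le r$. Then $p^2-q^2$ vanishes at $0$ and at
$r$, and
\[
(p^2-q^2)'=2f(x)\,(p+p^3+q+q^3).
\]
So $p^2-q^2$ increases for $x<b$ and decreases for $x>b$. It follows that $r>b$ and
that $p>q$ on $(0,r)$. Integrating the identity
\[
\frac12\,\frac d{dt}\log(1+y^2)=f\,y^2-\frac{xy}{1+y^2}
\]
and using $y\,dt=dx$, we get
\[
\oint_\Gamma f\,y^2\,dt=\oint_\Gamma\frac{x\,dx}{1+y^2}
=2\int_0^r x\left(\frac1{1+p^2}-\frac1{1+q^2}\right)dx<0.
\]

Now let $V=x^2+y^2-a=y^2-f$. By \eqref{energy},
\[
\dot V=2f\,(1+y^2)\,V+2f^2(1+y^2).
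\]
The last term is nonnegative and $V(r,0)>0$, so $V>0$ on all of $\Gamma$. Dividing by
$2V$ and integrating, we obtain
\[
\oint_\Gamma f\,(1+y^2)\,dt=-\oint_\Gamma\frac{f^2(1+y^2)}{V}\,dt<0.\qedhere
\]
\end{proof}

\section{The separatrices for $a=5/8$ and $a=2/3$}\label{bounds}

It remains to prove ($\mathbf R_2$) and ($\mathbf R_3$). Let $u$ be the solution of
\eqref{abel} with $u(b)=0$. As $O$ is a focus, $\Sep_2$ crosses the positive
$y$-axis, so $u$ is finite and positive on $[0,b)$. Put
$G(x)=\int_x^b(a-\xi^2)\,d\xi$, so that $G(0)=2b^3/3$. Dividing \eqref{abel} by
$1+u^2$ and integrating gives
\begin{equation}\label{arctan}
\arctan u(x)=G(x)-\int_x^b\frac{\xi\,u^3}{1+u^2}\,d\xi\le G(x),\qquad0\le x\le b.
\end{equation}
To follow $\Sep_2$ in $x\le0$ we use $v(s)=u(-s)-s$, $s\ge0$. It satisfies
\begin{equation}\label{shear}
v'=F(s,v):=(a+sv)(s+v)^2-s^2+a-1,
\end{equation}
and $r_2$, when finite, is the point where $v$ blows up.

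\begin{proposition}
\begin{enumerate}[(I)]
\item If $a=5/8$, then $r_2=\infty$.
\item If $a=2/3$, then $r_2\le r_3$.
\end{enumerate}
\end{proposition}

\begin{proof}
(I) Here $b^6=125/512<1/4$, so
\[
G(0)<\tfrac13<\tfrac7{20}-\tfrac13\left(\tfrac7{20}\right)^3<\arctan\tfrac7{20}.
\]
By \eqref{arctan}, $v(0)<7/20$. Take the line $\ell(s)=7/20-s/5$. With $s=(1+z)/2$,
\begin{align*}
16000\,\bigl(\ell'-F(s,\ell)\bigr)
&=4000(1+z)^2+2800-(30+3z-2z^2)(15+8z)^2\\
&=(50+125z+810z^2)+z^2(1000+288z+128z^2).
\end{align*}
Both quadratics in the last line have negative discriminant, so $\ell'>F(s,\ell)$.
Hence $v<\ell$ for $s\ge0$ along $\Sep_2$, and $v$ cannot blow up.

\smallskip
(II) We bound $v$ from below, first at $s=0$ and then for $s>0$, and finally compare
it with $\Sep_3$.

\emph{Step 1: $v(0)>3/8$.} Since $0.816<b<0.817$ and $G(0)=4b/9$,
\[
0.3626<G(0)<0.3632<\tfrac25-\tfrac13\left(\tfrac25\right)^3<\arctan\tfrac25 .
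\]
On $[0,b]$ the function $G$ is convex and decreases to $0$, so $\tan G$ is convex too.
Hence $u(x)\le\tan G(x)\le\frac25(1-x/b)$. For $x=0$ the integral in \eqref{arctan} is
therefore at most $(2/5)^3b^2/20<0.0022$, and
\[
\arctan u(0)>0.36>\tfrac38-\tfrac13\left(\tfrac38\right)^3
+\tfrac15\left(\tfrac38\right)^5>\arctan\tfrac38 .
\]

\emph{Step 2: $v(s)>\max\{9/32,\,s/4\}$.} Take the parabola
\[
m(s)=\frac38-\frac s4+\frac{s^2}6
=\frac9{32}+\frac16\Bigl(s-\frac34\Bigr)^2
=\frac s4+\frac16\Bigl(s-\frac32\Bigr)^2 .
\]
With $s=3z/2\ge0$,
\begin{align*}
6144\,\bigl(F(s,m)-m'\bigr)
&=18(32+27z-27z^2+27z^3)(1+3z+z^2)^2\\
&\qquad-512-3072z-13824z^2\\
&=64+870z-5058z^2+6372z^3\\
&\qquad+18z^4(59+162z+135z^2+27z^3)\\
&>63+867z-5075z^2+6321z^3\\
&=(7z-3)^2(129z+7)\ge0 .
\end{align*}
By Step 1, $v>m$ as long as $v$ exists. In particular $\Sep_2$ does not begin at $N$.

\emph{Step 3: comparison.} Suppose that $r_2>r_3$. Then $v$ is finite on $[0,r_3]$,
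while $u(s)\to\infty$ as $s\uparrow r_3$. Since $v(b)>0=u(b)$, the difference $v-u$
has a first zero $s_0\in(b,r_3)$. On $[b,s_0]$ we have $0\le u\le v$, and so
$R(s,u)\le R(s,v)$. The cubic terms of \eqref{shear} and \eqref{abel} cancel, and
$v>s/4$ gives
\begin{align*}
(v-u)'\ge F(s,v)-R(s,v)&=\Bigl(s^2+\frac43\Bigr)v(s+v)-\frac{4s^2-1}3\\
&\ge\frac5{16}\Bigl(s^2-\frac{22}{15}\Bigr)^2-\frac{61}{180}.
\end{align*}
The last expression is at least $-61/180$ everywhere, and is positive for
$s\ge8/5$. As $b>4/5$ and $v(b)>9/32$, integration over $[b,s_0]$ yields
\[
0=(v-u)(s_0)>\frac9{32}-\frac45\cdot\frac{61}{180}=\frac{73}{7200},
\]
a contradiction.
\end{proof}

\end{document}
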